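# A short proof of the prepotential theorem for half-flat connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky, Cortés and Devchand describe half-flat connections on a manifold with an admissible half-flat Grassmann structure by prepotentials on harmonic space. We prove both directions of their theorem from one commutator identity and the theorems of Liouville and Frobenius. In the converse direction we construct the prepotential on a neighbourhood of an entire fibre of harmonic space. An example shows that this neighbourhood cannot in general be a product $U\times \mathrm{SL}_2(\mathbb C)$, which the original argument takes for granted.

## 1. The theorem

All objects are holomorphic. Let $M$ be a complex manifold with an *admissible half-flat Grassmann structure* [ACD]. This means the following.

- $TM=E^*\otimes H^*$, where $E$ has rank $p$ and $H$ has rank $2$.
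- $M$ has a linear connection $\nabla=\nabla^E\otimes 1+1\otimes\nabla^H$, where $\nabla^H$ is flat and preserves a symplectic form.
- The torsion $T$ of $\nabla$ has no component in $E^*\otimes\Lambda^2E\otimes S^3H$.

As in [ACD, §4.2], the construction is local in $M$. So we identify $H^*$ with $\mathbb C^2$ by a parallel symplectic frame $(h_1,h_2)$, and we take the gauge bundle to be trivial of rank $r$. A connection is then $d+C$, where $C$ is a matrix-valued 1-form. Its curvature is
$$F(Y,Z)=Y\,C(Z)-Z\,C(Y)+[C(Y),C(Z)]-C([Y,Z]).$$
The connection is *half-flat* if the entries of $F$ lie in $S^2E\otimes\Lambda^2H$.

*Harmonic space* is $S=M\times G$, where $G=\mathrm{SL}_2(\mathbb C)$. Write $u_+,u_-$ for the columns of $u\in G$. For local sections $e$ of $E^*$, define vector fields on $S$ by
$$X^e_\pm=e\otimes u_\pm,\qquad 
\partial_{++}=u_+^\alpha\frac{\partial}{\partial u_-^\alpha},\qquad 
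\partial_0=u_+^\alpha\frac{\partial}{\partial u_+^\alpha}-u_-^\alpha\frac{\partial}{\partial u_-^\alpha}.$$
They satisfy
$$[\partial_{++},X_+^e]=0,\qquad[\partial_0,X^e_+]=X^e_+,\qquad[\partial_0,\partial_{++}]=2\partial_{++}.\tag{1}$$
A connection over $S$ is *half-flat* if $F(V,\cdot)=0$ for all $V$ tangent to $G$, $F(X_+^e,X_+^{e'})=F(X_-^e,X_-^{e'})=0$, and $F(X_+^e,X_-^{e'})$ is symmetric in $e,e'$.

A *datum* on an open subset of $S$ is a pair $(A,\Phi)$ of $r\times r$ matrix functions, with $\Phi$ invertible, such that
$$X^e_+A=0,\qquad \partial_0A=2A,\qquad \partial_{++}\Phi=-A\Phi,\qquad\partial_0\Phi=0 .$$
The function $A$ is the *analytic prepotential*, written $A_{++}$ in [ACD].

For $1<R\le\infty$, put $G_R=\{u\in G:\ |u_+|\,|u_-|<R\}$. These are neighbourhoods of $\mathrm{SU}(2)$ which increase to $G_\infty=G$.

**Theorem.**

**(a)** *Let $(A,\Phi)$ be a datum on $U\times G_R$, where $U\subset M$ is open and $1<R\le\infty$. There is a unique matrix-valued 1-form $C$ on $U$ such that*
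$$X_+^e\Phi=\Phi\;C(e\otimes u_+)\quad\text{for all }e.\tag{L}$$
*The connection $d+C$ and its pull-back to $U\times G$ are half-flat.*

**(b)** *Conversely, let $d+C$ be half-flat and let $x_0\in M$. There is a datum satisfying* (L) *on an open set $W\subset S$ containing the entire fibre $\{x_0\}\times G$. For every $R<\infty$, the set $W$ contains $U_R\times G_R$ for some neighbourhood $U_R$ of $x_0$. Thus, near $x_0$, the connection is obtained from* (a).

**(c)** *Every half-flat connection over $S$ is gauge equivalent to the pull-back of a half-flat connection over $M$. Hence, locally in $M$ and up to gauge, it too is obtained from* (a).

This is the main result, Theorem 5, of [ACD], with the domains made explicit. There the coefficients $C^e_\alpha$ are defined by $\Phi^{-1}X^e_+\Phi=u_+^\alpha C^e_\alpha$, which is (L). So their $\nabla^M$ is $d+C$, and their $\widehat\nabla$ is its pull-back. Their direct statement is (a) with $R=\infty$.

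Their converse is (b) and (c), with one necessary correction. Read literally, it asks for a datum on a full product $U\times G$. **That reading is false**, even for a line bundle over a small ball in flat $\mathbb C^4$ (Proposition 3). The proof in [ACD] starts from an "analytic frame" on $U\times G$, and such a frame need not exist. Whenever it does exist, our proof also gives a datum on all of $U\times G$ (Remark 1).

## 2. Earlier work and what is new

Ward [W1, W2] treated self-duality and its higher-dimensional analogues in flat space as the integrability condition of a linear system such as (L). He recovered the connection by Liouville's theorem. Galperin, Ivanov, Ogievetsky and Sokatchev [GIOS] recast this in terms of $A$ and $\Phi$; see also [DO].

The theorem for curved manifolds with torsion is due to [ACD], and I know of no other proof in that generality. Devchand, Pontecorvo and Spiro later treated the torsion-free hyperkähler case [DPS1] and extended the method to quaternionic Kähler manifolds [DPS2]. They use a complexified harmonic space and normalised analytic gauges, and they obtain further results not considered here.

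The proof in [ACD] has four stages:

1. It develops a theory of "almost half-flat" connections on $S$ (Propositions 5–7).
2. It constructs such a connection by means of a second potential $A_{--}$ (Theorem 4).
3. It changes frame and applies the Peter–Weyl theorem (Lemmas 5 and 6, Proposition 8).
4. It modifies the result into a half-flat connection.

The present paper contributes the following.

- **A shorter proof in the same generality.** We pass directly between $A$ and $C$ by identity (3) below, which serves for both directions. We use no auxiliary connection, no $\partial_{--}$ or $A_{--}$, no Bianchi identity, no harmonic analysis and no twistor space. No result of the papers above is assumed.
- **A construction of $\Phi$ along the whole fibre.** Flatness along leaves, as invoked in [ACD], gives $\Phi$ only near each point of $S$, which is not enough to apply (a). One initial condition makes these local solutions agree and also forces $\partial_0\Phi=0$.
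- **A counterexample** to the converse on $U\times G$.

The mechanism of (a) is that of Ward and [GIOS]; the point is that it needs no further apparatus in the presence of curvature and torsion. The idea of normalising $\Phi$ also appears in [DPS1].

## 3. Proof

### 3.1 The hypotheses

For a constant vector $v\in\mathbb C^2\setminus\{0\}$, let $D_v=E^*\otimes v\subset TM$.

**(i) Each $D_v$ is involutive.** In a frame $(e_a)$ of $E^*$, write $T(e\otimes v,e'\otimes v)=\sum_a e_a\otimes t^a(v)$. The $S^3H$-component of $T$ consists of the cubic forms $\det(v,t^a(v))$. These vanish, so $t^a(v)\in\mathbb Cv$. Therefore
$$[e\otimes v,e'\otimes v]=(\nabla^E_{e\otimes v}e'-\nabla^E_{e'\otimes v}e)\otimes v-T(e\otimes v,e'\otimes v)$$
lies in $D_v$.

**(ii) A connection on $M$ is half-flat if and only if $F$ vanishes on every $D_v$, and if and only if its pull-back to $S$ is half-flat.** Decompose
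$$F(e\otimes v,e'\otimes w)=\det(v,w)\,F_1(e,e')+F_2(e,e';v,w),$$
with $F_1$ symmetric in $e,e'$ and $F_2$ symmetric in $v,w$. Half-flatness means $F_2=0$. By polarisation this is equivalent to $F_2(e,e';v,v)=0$ for all $v$, which is the first claim. The second follows by taking $v,w\in\{u_+,u_-\}$.

### 3.2 Two classical facts

**Lemma 1 (Liouville).** *Let $f$ be a function on $G_R$ with $\partial_{++}f=0$ and $\partial_0f=kf$, where $k\in\mathbb Z$. Then $f$ is a homogeneous polynomial of degree $k$ in $u_+$. In particular, $f=0$ if $k<0$.*

*Proof.* Fix $u_+\neq0$. The complex line $\{u_-:\det(u_+,u_-)=1\}$ has distance $1/|u_+|$ from the origin. So it meets the ball $|u_-|<R/|u_+|$ in a nonempty convex set. On this set $f$ is constant, because $\partial_{++}f=0$.

Thus $f$ is a holomorphic function of $u_+\in\mathbb C^2\setminus\{0\}$. It is homogeneous of degree $k$, so $|f(u_+)|\le \mathrm{const}\cdot|u_+|^k$. By Liouville's theorem, $f(1,\lambda)$ is a polynomial of degree at most $k$. Homogeneity gives the claim. ∎

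**Lemma 2 (Frobenius).** *Let $\mathcal D$ be an involutive distribution on a complex manifold $P$, and let $d+C$ be a connection whose curvature vanishes on $\mathcal D$. Let $\Sigma$ be a submanifold through $q$ with $T_qP=T_q\Sigma\oplus\mathcal D_q$. There is a unique germ $\Phi$ at $q$ such that $Y\Phi=\Phi\,C(Y)$ for all $Y\in\mathcal D$ and $\Phi|_\Sigma=1$.*

*Proof.* Lift each section $Y$ of $\mathcal D$ to the field $\widehat Y=(Y,\,gC(Y))$ on $P\times \mathrm{GL}_r$, where $g$ is the coordinate on $\mathrm{GL}_r$. Then
$$[\widehat Y,\widehat Z]=\widehat{[Y,Z]}+(0,\,gF(Y,Z))=\widehat{[Y,Z]},$$
so the lifts span an integrable distribution. The conditions on $\Phi$ say that its graph is the union of the local leaves through $\Sigma\times\{1\}$. Near $(q,1)$ this union is indeed a graph, since its tangent space projects isomorphically onto $T_q\Sigma\oplus\mathcal D_q$. ∎

### 3.3 The identity

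Let $\Phi$ be any invertible matrix function on an open subset of $S$ with $\partial_0\Phi=0$. Define $A$ and $c^e$ by
$$\partial_{++}\Phi=-A\Phi,\qquad X_+^e\Phi=\Phi\,c^e .$$
The last two relations in (1) give
$$\partial_0A=2A,\qquad\partial_0c^e=c^e.\tag{2}$$
The first relation, $\partial_{++}X^e_+\Phi=X^e_+\partial_{++}\Phi$, reads
$$-A\Phi c^e+\Phi\,\partial_{++}c^e=-(X^e_+A)\Phi-A\Phi c^e.$$
Hence
$$\boxed{\ \Phi\;\partial_{++}c^e=-(X_+^eA)\,\Phi .\ }\tag{3}$$

### 3.4 Proof of (a)

Since $X_+^eA=0$, identity (3) gives $\partial_{++}c^e=0$. By (2) and Lemma 1, $c^e(x,u)$ is a linear function of $u_+$ for each $x$. It is also linear in $e(x)$ and holomorphic in $x$. So $c^e=C(e\otimes u_+)$ for a unique 1-form $C$ on $U$. This is (L).

Given $v\ne0$, fix $u\in G_R$ with $u_+=v$, and regard $\Phi$ as a function on $U$. Let $Y,Z$ be sections of $D_v$. By (i), equation (L) applies to $Y$, $Z$ and $[Y,Z]$. Therefore
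$$0=YZ\Phi-ZY\Phi-[Y,Z]\Phi=\Phi\,F(Y,Z).$$
By (ii), $d+C$ and its pull-back are half-flat. ∎

### 3.5 Proof of (b)

Identify a neighbourhood of $x_0$ with a ball in $T_{x_0}M=E^*_{x_0}\otimes\mathbb C^2$, by a chart that sends $x_0$ to $0$ and whose differential there is the identity. Put
$$\Sigma=\{(x,u):\ x\in E^*_{x_0}\otimes u_-\}.$$
We solve (L) with the initial condition $\Phi|_\Sigma=1$.

Let $\mathcal D$ be the distribution on $S$ spanned by the $X^e_+$. On each slice $M\times\{u\}$ it equals $D_{u_+}$. So it is involutive by (i), and the pulled-back curvature vanishes on it by (ii). It is complementary to $\Sigma$ at every point $(0,u)$, because $u_+,u_-$ is a basis of $\mathbb C^2$. By Lemma 2, each $(0,u)$ has a neighbourhood $B\times\Omega$, with $B$ a ball centred at $0$, on which the problem has an invertible solution.

Consider two such solutions, on $B\times\Omega$ and $B'\times\Omega'$, and let $u\in\Omega\cap\Omega'$. They agree near $(0,u)$ by uniqueness, and hence on $(B\cap B')\times\{u\}$ by the identity theorem. So all such solutions together define one solution $\Phi$ on the union $W$ of their domains, and $W\supset\{0\}\times G$.

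The maps $(x,u_+,u_-)\mapsto(x,tu_+,t^{-1}u_-)$, for $t\in\mathbb C^*$, preserve both $\Sigma$ and equation (L). They therefore preserve $W$ and $\Phi$, and so $\partial_0\Phi=0$.

Now put $A=-(\partial_{++}\Phi)\Phi^{-1}$. The function $c^e=C(e\otimes u_+)$ is killed by $\partial_{++}$, so (3) gives $X^e_+A=0$. Together with (2), this shows that $(A,\Phi)$ is a datum.

Finally, for $R<\infty$ the set $K=\{u\in G:|u_+|=1,\ |u_-|\le R\}$ is compact. So $W\supset U_R\times K$ for some neighbourhood $U_R$ of $0$. By $\mathbb C^*$-invariance, $W\supset U_R\times G_R$. ∎

### 3.6 Proof of (c)

The connection is flat on each fibre $\{x\}\times G$, and $G$ is simply connected. Parallel transport along the fibres therefore extends the standard frame on $M\times\{1\}$ to a holomorphic frame on $S$. In this frame the connection form $\Gamma$ vanishes on vectors tangent to $G$.

For vector fields $V$ on $G$ and $Y$ on $M$ we then have $0=F(V,Y)=V\,\Gamma(Y)$. So $\Gamma$ is the pull-back of a form $C$ on $M$, and $d+C$ is half-flat by (ii). ∎

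This completes the proof of the Theorem.

## 4. The converse fails on $U\times G$

This section is not used in the proof. It shows that $R=\infty$ cannot be allowed in (b).

Let $p\ge1$ and $M=\{(y,z)\in\mathbb C^p\times\mathbb C^p:|z^1|<1\}$. Give $M$ the flat torsion-free structure with $e_a\otimes h_1=\partial/\partial y^a$ and $e_a\otimes h_2=\partial/\partial z^a$. Take $r=1$ and
$$C=\frac{dy^1}{1-z^1}.$$

**Proposition 3.** *The connection $d+C$ is half-flat. There is no neighbourhood $U$ of $0$ on which it is gauge equivalent to a connection obtained from a datum on $U\times G$.*

*Proof.* The curvature is a multiple of $dz^1\wedge dy^1$. The forms $dy^1$ and $dz^1$ are linearly dependent on each $D_v$, so $d+C$ is half-flat by (ii).

Suppose such a datum exists. After multiplying $\Phi$ by the gauge transformation, we may assume that (L) holds for $C$ itself. Restrict to $u_+=(1,\lambda)$, $u_-=(0,1)$, and to a small bidisc $\Delta^2$ in the coordinate plane of $y=y^1$ and $z=z^1$. On $\Delta^2\times\mathbb C$ we can write $\Phi=\exp\varphi$, and (L) gives
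$$(\partial_y+\lambda\partial_z)\varphi=\frac1{1-z}.$$
Expand $\varphi=\sum_{n\ge0}\varphi_n(y,z)\lambda^n$. Then $\partial_y\varphi_0=(1-z)^{-1}$, and $\partial_y\varphi_n=-\partial_z\varphi_{n-1}$ for $n\ge1$. By induction,
$$\partial_y^{\,n+1}\varphi_n=\frac{(-1)^n\,n!}{(1-z)^{n+1}}.$$
So the Taylor series of $\varphi(y,0,\lambda)$ contains the terms $(-1)^ny^{n+1}\lambda^n/(n+1)$, which are unbounded when $|y\lambda|>1$. But $\varphi(y,0,\lambda)$ is holomorphic on $\Delta\times\mathbb C$, so its Taylor series converges absolutely there. This is a contradiction. ∎

## 5. Remarks

**1. When the datum is global.** An *analytic frame* in [ACD] is a frame parallel along $\partial_0$ and all $X^e_+$. For the pull-back of $d+C$, such frames are exactly the matrices $\Phi^{-1}$ with $\Phi$ satisfying (L) and $\partial_0\Phi=0$. By (2) and (3), each of them gives a datum on its whole domain. So a connection comes from a datum on $U\times G$ if and only if it has an analytic frame there.

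**2. The prepotential determines the connection up to gauge.** Let $(A,\Phi)$ and $(A,\Phi')$ be data on $U\times G_R$. Then $g=\Phi^{-1}\Phi'$ is killed by $\partial_{++}$ and $\partial_0$, so it is a function on $U$ by Lemma 1. Equation (L) gives $C'=g^{-1}Cg+g^{-1}dg$.

**3. The existence of $\Phi$ is a real hypothesis.** It is assumed in (a), as it is in [ACD, Theorem 5]. The side assertion in [ACD, Theorem 4] that every prepotential admits a $\Phi$ is not correct.

Take $r=2$ and $A=-(\partial_{++}u)u^{-1}$. Its entries are quadratic forms in $u_+$ with constant coefficients, so it is an analytic prepotential. Suppose $(A,\Phi)$ were a datum on $U\times G_R$. Then $\partial_{++}(u^{-1}\Phi)=0$. The first row of $u^{-1}\Phi$ is $f=(u_-^2,-u_-^1)\Phi$, where the superscripts are indices, and it satisfies $\partial_0f=-f$. By Lemma 1 it vanishes, which contradicts the invertibility of $\Phi$.
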